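\documentclass[a4paper, 11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsfonts}
\usepackage[hmargin=2.3cm, vmargin=2.5cm]{geometry}
\usepackage[colorlinks=true, citecolor=blue]{hyperref}

\title{Discrete quantum subgroups of free unitary quantum groups via coset graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\cb}{c}

\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\QA}{\mathrm{Aut}^{+}(M_{N}(\C))}
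\newcommand{\wh}{{\circ}}
\newcommand{\bl}{{\bullet}}
\newcommand{\ov}{\overline}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\O}{\mathcal{O}}

\begin{document}

\begin{abstract}
We give a short proof of the classification, due to Freslon and Weber, of the discrete quantum subgroups of $\widehat{U}_{N}^{+}$. Stability under the fusion rules is the transitivity of a coset relation on words. The cosets form a connected graph with at most one edge entering and one edge leaving each vertex, hence a cycle or a segment, and this is the classification. The argument applies unchanged to free products of free unitary and free orthogonal quantum groups. We also use the graphs to recover the description of the subgroups by free wreath products and free complexifications.
\end{abstract}

\maketitle

\section{Introduction}

A good way to understand a subgroup of a free group is to draw its cosets. They are the vertices of the Schreier graph, and the subgroup is the set of labels of closed walks at a base point. For the group $\Z$, the graph is a cycle or a line, and one reads off the list of all subgroups.

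This note shows that the same method works for the dual of the free unitary quantum group $U_{N}^{+}$ of \cite{wang1995free}. Its discrete quantum subgroups were classified by A. Freslon and M. Weber in \cite[Thm 5.10]{freslon2024discrete}. They translate the problem, through modules of projective partitions, into one about sets of words. They then determine the sets generated by certain specific words through explicit rewriting, and reduce arbitrary words to these by induction. M. Hoshino and K. Kitamura \cite{hoshino2024note} gave a much shorter proof, the simplest that we know of, which also covers free products of free unitary quantum groups. They view words as paths in the Cayley tree of a free group, and attach to a quantum subgroup a subgroup $\Gamma$ and a subtree $S$. A simultaneous induction shows that two families of partially reduced words belong to the quantum subgroup. From this they deduce that $S$ is $\Gamma$-invariant, and they finally extract each path of length $n$ allowed by $(\Gamma, S)$ from a tensor product of $n+1$ such words.

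In both proofs, the work consists in producing enough words inside a given quantum subgroup. Our observation is that this step can be skipped. If $W$ is the set of words labelling the irreducible representations of the subgroup, then stability of $W$ under tensor products says precisely that the relation
\begin{equation*}
x\sim y \quad\Longleftrightarrow\quad x\ov{y}\in W
\end{equation*}
is transitive. We can therefore form cosets, and the definition of the Schreier graph makes sense. The only novelty is that some words lie in no coset, so that the graph may have ends, and segments appear besides the cycles and the line. The construction takes one paragraph and uses the fusion rules once. It involves no reduced words, no rewriting procedure and no generators.

The graph-theoretic tool is classical. Folded graphs come from the work of J. Stallings \cite{stallings1983topology}. Partially defined cosets of the above kind go back to B. Schein in the theory of inverse semigroups, and S. Margolis and J. Meakin \cite{margolis1993free} used them to classify graph immersions. The idea of reading irreducible representations as paths in this problem is that of \cite{hoshino2024note}. Our contribution is to recognize the fusion rules as the axiom needed for the coset construction. No result of these three articles or of \cite{freslon2024discrete} is used in the proofs.

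The paper is organized as follows. Section \ref{sec:preliminaries} recalls the two standard facts on which the classification rests. Section \ref{sec:classification} contains its complete proof: the coset graph is built in Proposition \ref{prop:graph} and the list is Theorem \ref{thm:classification}. Section \ref{sec:applications} gives applications. We first treat free products, and then recover in Theorems \ref{thm:symmetric} and \ref{thm:nonsymmetric} the explicit descriptions of the subgroups from \cite[Sec 6]{freslon2024discrete}. The results of that article on other easy quantum groups and on quantum trees are not discussed.

\section{Preliminaries}\label{sec:preliminaries}

We fix an integer $N\geqslant 2$ and refer to \cite{neshveyev2014compact} for the general theory of compact quantum groups.

\subsection{Dual quantum subgroups}

For a compact quantum group $\G$, we denote by $\O(\G)$ its Hopf $*$-algebra, by $\Irr(\G)$ the set of classes of its irreducible representations and by $\one$ the trivial representation. Following \cite{freslon2024discrete}, we call $\HH$ a \emph{dual quantum subgroup} of $\G$ when $\O(\HH)$ is a Hopf $*$-subalgebra of $\O(\G)$, that is, when $\widehat{\HH}$ is a discrete quantum subgroup of $\widehat{\G}$.

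The first fact we need is a consequence of the Peter--Weyl decomposition, see \cite[Lem 2.1]{vergnioux2004k}. The map $\HH\mapsto \Irr(\HH)$ is a bijection from dual quantum subgroups onto the subsets of $\Irr(\G)$ which contain $\one$ and are stable under conjugation and under taking irreducible components of tensor products.

\subsection{Words and fusion rules}

Let $A$ be an alphabet with an involution $a\mapsto \ov{a}$. The empty word is denoted by $e$ and the \emph{conjugate} of $w = a_{1}\cdots a_{n}$ is $\ov{w} = \ov{a}_{n}\cdots\ov{a}_{1}$. Until Section \ref{sec:applications}, we only need the alphabet $A = \{\wh, \bl\}$ with $\ov{\wh} = \bl$.

The $*$-algebra $\O(U_{N}^{+})$ is the universal one generated by the entries of an $N\times N$ matrix $u$ such that $u$ and $\ov{u} = (u_{ij}^{*})$ are unitary. The second fact we need is T. Banica's theorem \cite{banica1997groupe}: the irreducible representations $u^{w}$ of $U_{N}^{+}$ are indexed by the words $w$ on $\{\wh, \bl\}$, with $u^{e} = \one$, $u^{\wh} = u$, $\ov{u^{w}} \simeq u^{\ov{w}}$ and
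\begin{equation}\label{eq:fusion}
u^{w}\otimes u^{w'} \simeq \bigoplus_{w = xz,\; w' = \ov{z}y}u^{xy}.
\end{equation}
Thus, the dual quantum subgroups of $U_{N}^{+}$ correspond to the sets of words which are closed in the following sense.

\begin{de}
A set of words $W$ is \emph{closed} if $e\in W$, $\ov{W} = W$ and, for all words $x, y, z$,
\begin{equation}\label{eq:closed}
xz\in W \text{ and } \ov{z}y\in W \quad\Longrightarrow\quad xy\in W.
\end{equation}
The associated dual quantum subgroup is denoted by $\G(W)$.
\end{de}

The classification is stated in \cite{freslon2024discrete} for \emph{admissible} sets, meaning sets stable under concatenation, conjugation and deletion of two consecutive letters $a\ov{a}$. Our proof will also show that closed sets and non-empty admissible sets are the same.

\section{Classification in the unitary case}\label{sec:classification}

\subsection{The coset graph}

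We begin with the objects which replace Schreier graphs.

\begin{de}
A \emph{folded graph} is a set $X$ with a base point $o$ and arrows $p\xrightarrow{a}q$ labelled by letters, such that
\begin{itemize}
\item at most one arrow with a given label leaves each vertex;
\item $p\xrightarrow{a}q$ if and only if $q\xrightarrow{\ov{a}}p$;
\item every vertex can be reached from $o$.
\end{itemize}
We denote by $W(X)$ the set of words which label a walk from $o$ to $o$.
\end{de}

The whole argument is in the last implication of the next proof.

\begin{prop}\label{prop:graph}
For a set of words $W$, the following are equivalent:
\begin{enumerate}
\item[(i)] $W = W(X)$ for some folded graph $X$;
\item[(ii)] $W$ is non-empty and admissible;
\item[(iii)] $W$ is closed.
\end{enumerate}
\end{prop}

\begin{proof}
(i) $\Rightarrow$ (ii). We have $e\in W(X)$, and closed walks can be concatenated and reversed. Two consecutive steps $a\ov{a}$ return to their starting point, so they can be deleted.

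(ii) $\Rightarrow$ (iii). Successive deletions turn $xz\ov{z}y$ into $xy$, and $w\ov{w}$ into $e$.

(iii) $\Rightarrow$ (i). Write $x\sim y$ if $x\ov{y}\in W$. This relation is symmetric because $\ov{W} = W$, and transitive by \eqref{eq:closed}. It is therefore an equivalence relation on the set of words which are related to some word, that is, on the set $D$ of prefixes of elements of $W$. Let $X = D/{\sim}$, let $o = [e]$, and for $x, y\in D$ set
\begin{equation*}
[x]\xrightarrow{a}[y] \quad\Longleftrightarrow\quad xa\ov{y}\in W.
\end{equation*}
This condition can be read as $xa\sim y$ and also as $y\ov{a}\sim x$. Hence it only depends on the classes, it is equivalent to $[y]\xrightarrow{\ov{a}}[x]$, and it holds exactly when $xa\in D$ and $[y] = [xa]$. The walks from $o$ are thus labelled by the words $w\in D$, and the one labelled by $w$ ends at $[w]$. So $X$ is a folded graph, and $w\in W(X)$ if and only if $w\sim e$, which means $w\in W$.
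\end{proof}

\subsection{The two series}

Over the alphabet $\{\wh, \bl\}$, it is enough to draw the arrows labelled by $\wh$, which we call \emph{edges}. A folded graph is then a pointed connected directed graph with at most one edge entering and one edge leaving each vertex. The letter $\wh$ is a step forwards and $\bl$ is a step backwards.

There are two obvious families of examples, with base point $0$ and edges $i\to i+1$: the \emph{cycles} $\Z/k\Z$ and the \emph{segments} $\{i\in \Z \mid -l\leqslant i\leqslant k\}$, which may be infinite. Let $\cb(w)$ be the number of letters $\wh$ in $w$ minus the number of letters $\bl$. The walk labelled by $w$, when it exists, ends at $\cb(w)$, so that the closed walks give the following sets.

\begin{de}
For $1\leqslant k < \infty$, we set
\begin{equation*}
W^{(k)} = \{w \mid \cb(w)\in k\Z\},
\end{equation*}
and for $0\leqslant k, l\leqslant \infty$, we set
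\begin{equation*}
W^{(k, l)} = \{w \mid \cb(w) = 0 \text{ and } -l\leqslant \cb(x)\leqslant k \text{ for every prefix } x \text{ of } w\}.
\end{equation*}
\end{de}

\subsection{The classification}

It only remains to see that there are no other graphs.

\begin{thm}[Freslon--Weber]\label{thm:classification}
The non-empty admissible sets of words on $\{\wh, \bl\}$ are exactly
\begin{itemize}
\item the sets $W^{(k)}$ for $1\leqslant k < \infty$;
\item the sets $W^{(k, l)}$ for $0\leqslant k, l\leqslant \infty$.
\end{itemize}
The dual quantum subgroups of $U_{N}^{+}$ are exactly the $\G^{(k)} = \G(W^{(k)})$ and the $\G^{(k, l)} = \G(W^{(k, l)})$.
\end{thm}

\begin{proof}
By Proposition \ref{prop:graph}, we have to list the folded graphs. Starting from $o$, follow the edges forwards and backwards as far as possible. The vertices met in this way carry no further edge, so by connectedness we have traced the whole graph. It is a cycle if some vertex is met twice, and a segment otherwise.
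\end{proof}

Generators can now be read off from the list.

\begin{cor}\label{cor:generators}
The sets in Theorem \ref{thm:classification} are pairwise distinct. As admissible sets, $W^{(k)}$ is generated by $\wh^{k}$ and, for finite $k$ and $l$, $W^{(k, l)}$ is generated by $\wh^{k}\bl^{k}$ and $\bl^{l}\wh^{l}$. If a parameter is infinite, one takes instead the corresponding words for all finite exponents. In particular, $W^{(k, l)}$ is always generated by $W^{(k, 0)}$ and $W^{(0, l)}$.
\end{cor}

\begin{proof}
The set $W^{(d)}$ contains every $W^{(k, l)}$. It contains $\wh^{k}$ if and only if $d\mid k$, in which case it contains $W^{(k)}$. The set $W^{(k', l')}$ contains no $\wh^{k}$ with $k\geqslant 1$, contains $\wh^{k}\bl^{k}$ if and only if $k\leqslant k'$, and contains $\bl^{l}\wh^{l}$ if and only if $l\leqslant l'$. Hence these words distinguish the members of the list, and each member is the smallest one containing its announced generators.
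\end{proof}

\begin{rem}
In \cite{freslon2024discrete}, the sets $W^{(k, 0)}$ and $W^{(0, l)}$ are written $W^{(\wh, k)}$ and $W^{(\bl, l)}$, and $W^{(k, l)}$ is defined as the set they generate. Adding the empty set, we have therefore obtained the list of \cite[Thm 5.10]{freslon2024discrete}, in which the value $\infty$ must be allowed for each of these two parameters.
\end{rem}

\section{Applications}\label{sec:applications}

The classification is now complete, and we turn to further uses of the graphs. Morphisms will be morphisms of Hopf $*$-algebras, applied entrywise to representations. We write $\langle v_{1}, v_{2}, \dots\rangle$ for the dual quantum subgroup generated by the coefficients of the representations $v_{i}$.

\subsection{Free products}

By a theorem of S. Wang \cite[Thm 3.10]{wang1995free}, the non-trivial irreducible representations of a free product are, without repetition, the tensor products of non-trivial irreducible representations of the factors in which neighbours come from different factors.

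Consider a finite free product of quantum groups $U_{F}^{+}$ and $O_{F}^{+}$, where the matrices $F$ are invertible of size at least $2$, and $F\ov{F} = \pm 1$ in the orthogonal case. Form an alphabet $A$ with two conjugate letters for each unitary factor and one self-conjugate letter for each orthogonal factor. By \cite{banica1996theorie, banica1997groupe}, the irreducible representations of each factor are indexed by the words on its letters and obey \eqref{eq:fusion}, or equivalently its recursive form
\begin{equation}\label{eq:recursive}
u^{xa}\otimes u^{by} \simeq u^{xaby}\oplus \delta_{b, \ov{a}}\,(u^{x}\otimes u^{y}) \qquad (a, b \text{ letters}).
\end{equation}
By Wang's theorem, the irreducible representations of the free product are indexed by all the words on $A$. They still satisfy \eqref{eq:recursive}: this is clear if $a$ and $b$ come from different factors, and otherwise it is the rule of their common factor. Dual quantum subgroups thus correspond again to closed sets.

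\begin{cor}\label{cor:freeproducts}
The map $X\mapsto \G(W(X))$ is a bijection from the isomorphism classes of folded graphs over $A$ onto the dual quantum subgroups of the free product.
\end{cor}

\begin{proof}
It is well defined and onto by Proposition \ref{prop:graph}. Moreover, $x\ov{y}\in W(X)$ if and only if $x$ and $y$ label walks from $o$ with the same endpoint. Sending $[x]$ to that endpoint therefore identifies the coset graph of $W(X)$ with $X$.
\end{proof}

When all the factors are unitary, this is another form of the theorem of \cite{hoshino2024note}: the subtree $S$ is the universal cover of $X$ and $\Gamma$ is its fundamental group.

\subsection{Two embeddings}

To identify the quantum groups of Theorem \ref{thm:classification}, we use a standard criterion. \emph{A morphism which sends non-trivial irreducible representations to non-trivial irreducible ones is injective.} Indeed, it preserves the Haar states, and these are faithful on the Hopf $*$-algebras. In particular, dual quantum subgroups generate their free product as soon as all alternating tensor products of their non-trivial irreducible representations are non-trivial and irreducible. We then call them \emph{free}.

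The first lemma allows us to place different copies of $U_{N}^{+}$ on the edges of a graph. Let $u_{1}, u_{2}, u_{3}$ be the fundamental representations of the factors of $(U_{N}^{+})^{\ast 3}$, with letters $\wh_{i}$ and $\bl_{i}$, and let $\pi : \O((U_{N}^{+})^{\ast 3})\to \O(U_{N}^{+})$ be the morphism sending each $u_{i}$ to $u$.

\begin{lem}\label{lem:indices}
Let $X$ be the folded graph obtained by giving an index in $\{1, 2, 3\}$ to each edge of a cycle or a segment. Then $\pi$ is injective on $\O(\G(W(X)))$.
\end{lem}

\begin{proof}
Let $w^{\flat}$ be the word $w$ with its indices erased. It suffices to show that $\pi(u^{w})\simeq u^{w^{\flat}}$ whenever $w$ labels a walk in $X$. This is clear for words of length at most one. If $w = xab$, then $u^{xa}\otimes u^{b}\simeq u^{w}\oplus \delta_{b, \ov{a}}\,u^{x}$. Two consecutive steps of opposite colors run along the same edge, so $\delta_{b, \ov{a}}$ does not change when the indices are erased. The claim follows by induction on the length.
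\end{proof}

The second lemma concerns the free wreath product $\G\wr_{\ast}\QA$ of P. Fima and L. Pittau \cite{fima2016free}, where $M_{N}(\C)$ carries its normalized trace. Its algebra is the universal one generated by the coefficients of unitary representations $a(\alpha)$ on $M_{N}(\C)\otimes H_{\alpha}$, for $\alpha\in\Irr(\G)$, such that $a(\one)$ fixes the unit matrix and, for each $T\in \Mor(\alpha\otimes\beta, \gamma)$, the map
\begin{equation}\label{eq:wreathrelation}
(B\otimes \xi)\otimes (B'\otimes \xi')\mapsto BB'\otimes T(\xi\otimes\xi')
\end{equation}
intertwines $a(\alpha)\otimes a(\beta)$ with $a(\gamma)$. By \cite[Sec 3--5]{fima2016free}, its irreducible representations $r_{x}$ are indexed by the words $x$ on $\Irr(\G)$, with $r_{e} = \one$, $a(\alpha)\simeq r_{\alpha}\oplus\delta_{\alpha, \one}\one$ and
\begin{equation}\label{eq:wreathfusion}
r_{x\alpha}\otimes r_{\beta}\simeq r_{x\alpha\beta}\oplus\bigoplus_{\gamma\subset\alpha\otimes\beta}\left(r_{x\gamma}\oplus\delta_{\gamma, \one}\,r_{x}\right),
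\end{equation}
the components $\gamma$ being counted with multiplicity. The following model is a unitary variant of \cite[Lem 6.7]{freslon2024discrete}, and the idea goes back to \cite{lemeux2016free}.

\begin{lem}\label{lem:wreath}
The assignment $a(\alpha)\mapsto u\otimes\alpha\otimes\ov{u}$ defines an injective morphism
\begin{equation*}
\varphi : \O(\G\wr_{\ast}\QA)\to\O(\G\ast U_{N}^{+}).
\end{equation*}
\end{lem}

\begin{proof}
Identify $e_{ij}\otimes\xi$ with $e_{i}\otimes\xi\otimes\ov{e}_{j}$. The unit matrix becomes the fixed vector of $u\otimes\ov{u}$, and \eqref{eq:wreathrelation} becomes the contraction of the middle factor $\ov{u}\otimes u$ followed by $T$. Thus $\varphi$ exists.

For $x = \alpha_{1}\cdots\alpha_{n}$, let $S_{x}$ be the string $\wh\alpha_{1}\bl\cdots\wh\alpha_{n}\bl$. For a prefix $S$ of such a string, define $\rho(S)$ by erasing the trivial $\alpha_{i}$, replacing each maximal run $w$ of colors by $u^{w}$, and taking the tensor product. By Wang's theorem, $\rho(S)$ is irreducible, and it is non-trivial if $S$ is non-empty. Rule \eqref{eq:recursive} gives
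\begin{align*}
\rho(S_{x\alpha})\otimes\rho(S_{\beta}) & \simeq \rho(S_{x\alpha\beta})\oplus\left(\rho(S_{x}\wh)\otimes\alpha\otimes\beta\otimes\ov{u}\right), \\
\rho(S_{x}\wh)\otimes\gamma\otimes\ov{u} & \simeq \rho(S_{x\gamma})\oplus\delta_{\gamma, \one}\,\rho(S_{x}).
\end{align*}
The second line with $x = e$ shows that $\varphi(r_{\gamma})\simeq\rho(S_{\gamma})$, and the two lines together show that the $\rho(S_{x})$ satisfy \eqref{eq:wreathfusion}. By induction on the length, $\varphi(r_{x})\simeq\rho(S_{x})$ for all $x$, so $\varphi$ is injective.
\end{proof}

\subsection{The symmetric case}

A segment can be cut at its base point, and a segment based at one of its ends can be extended by an edge at that end. These two operations give the descriptions of \cite[Prop 6.3, Thm 6.5 and Cor 6.6]{freslon2024discrete}.

\begin{thm}[Freslon--Weber]\label{thm:symmetric}
For $0\leqslant k, l\leqslant\infty$, we have $\G^{(0, k)}\cong\G^{(k, 0)}$,
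\begin{equation*}
\G^{(k, l)}\cong\G^{(k, 0)}\ast\G^{(0, l)} \quad\text{and}\quad \G^{(k+1, 0)}\cong\G^{(k, 0)}\wr_{\ast}\QA.
\end{equation*}
\end{thm}

\begin{proof}
By \eqref{eq:fusion} and Corollary \ref{cor:generators}, $\G^{(k, 0)}$ is generated by the $u^{\otimes j}\otimes\ov{u}^{\otimes j}$ for finite $j\leqslant k$, and $\G^{(0, k)}$ by the $\ov{u}^{\otimes j}\otimes u^{\otimes j}$. They are thus exchanged by the automorphism $u\mapsto\ov{u}$.

The non-empty words of $W^{(k, 0)}$ have the form $\wh\cdots\bl$, and those of $W^{(0, l)}$ have the form $\bl\cdots\wh$. For an alternating tensor product, \eqref{eq:fusion} therefore yields only the concatenation. Hence $\G^{(k, 0)}$ and $\G^{(0, l)}$ are free, and they generate $\G^{(k, l)}$ by Corollary \ref{cor:generators}.

By Lemma \ref{lem:wreath}, the free wreath product is isomorphic to $\langle u_{2}\otimes u_{1}^{w}\otimes\ov{u}_{2} \mid w\in W^{(k, 0)}\rangle$. Apply Lemma \ref{lem:indices} to the segment from $0$ to $k+1$, with index $2$ on the first edge and $1$ on the others. It shows that $\pi$ is an isomorphism from this quantum group onto
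\begin{equation*}
\langle u\otimes u^{w}\otimes\ov{u} \mid w\in W^{(k, 0)}\rangle = \langle u^{\wh w\bl} \mid w\in W^{(k, 0)}\rangle.
\end{equation*}
This is $\G^{(k+1, 0)}$, because the words $\wh w\bl$ lie in $W^{(k+1, 0)}$ and include a generating set.
\end{proof}

Since $\G^{(0, 0)}$ is trivial, $\G^{(k, 0)}$ is for finite $k$ the iterated free wreath product of $k$ copies of $\QA$. The algebra $\O(\G^{(\infty, 0)})$ is the increasing union of the corresponding algebras.

\subsection{The non-symmetric case}

We end with the cycles. Let $z$ be the fundamental representation of $\T = \widehat{\Z}$. The \emph{free complexification} of $\G = \langle v\rangle$ is the dual quantum subgroup $\widetilde{\G} = \langle vz\rangle$ of $\G\ast\T$, with fundamental representation $vz$.

Since this depends on $v$, we specify our choices. For $\G^{(k)}$ we take $u^{\otimes k} = u^{\wh^{k}}$. For $\langle v\rangle\wr_{\ast}\QA$ with $v$ irreducible, we take $a(v)$. It is generating because, as one sees in the model of Lemma \ref{lem:wreath}, $\ov{a(\alpha)}\simeq a(\ov{\alpha})$ and $a(\gamma)\subset a(\alpha)\otimes a(\beta)$ whenever $\gamma\subset\alpha\otimes\beta$. We can now recover \cite[Thm 6.9]{freslon2024discrete}.

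\begin{thm}[Freslon--Weber]\label{thm:nonsymmetric}
The quantum group $\G^{(1)}$ is $U_{N}^{+}$, and
\begin{equation*}
\G^{(2)}\cong\left(\widehat{\Z}\wr_{\ast}\QA\right)^{\sim}, \qquad \G^{(k)}\cong\left(\widetilde{\G}^{(k-2)}\wr_{\ast}\QA\right)^{\sim} \quad (k\geqslant 3).
\end{equation*}
\end{thm}

\begin{proof}
The set $W^{(1)}$ contains every word. Let $k\geqslant 2$ and set $\HH = \langle u_{2}\otimes u_{1}^{\otimes (k-2)}\otimes u_{3}\rangle$. Lemma \ref{lem:indices}, applied to the cycle of length $k$ with indices $2, 1, \dots, 1, 3$, gives $\HH\cong\langle u^{\otimes k}\rangle = \G^{(k)}$.

Consider now $\LL = U_{N}^{+}\ast U_{N}^{+}\ast\T\ast\T$, with fundamental representations $u_{1}, u_{2}, t, s$. By Lemma \ref{lem:wreath}, the right-hand side in the statement is in both cases isomorphic to
\begin{equation*}
\langle u_{2}\otimes u_{1}^{\otimes (k-2)}\otimes t\ov{u}_{2}s\rangle.
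\end{equation*}
It is therefore enough to find an injective morphism $\O((U_{N}^{+})^{\ast 3})\to\O(\LL)$ which fixes $u_{1}$ and $u_{2}$ and sends $u_{3}$ to $t\ov{u}_{2}s$.

The elements $t$ and $ts$ form a basis of the free group on $t$ and $s$, so that $\LL = \langle u_{1}, u_{2}\rangle\ast\langle t\rangle\ast\langle ts\rangle$. Wang's theorem for this decomposition shows that $\langle u_{1}, u_{2}\rangle$, $\langle t\ov{u}_{2}t^{-1}\rangle\cong U_{N}^{+}$ and $\langle ts\rangle$ are free. Hence
\begin{equation*}
(u_{1}, u_{2}, u_{3}, z)\mapsto(u_{1}, u_{2}, t\ov{u}_{2}t^{-1}, ts)
\end{equation*}
defines an injective morphism $\O((U_{N}^{+})^{\ast 3}\ast\T)\to\O(\LL)$. The representations $u_{3}z^{\pm 1}$ and their conjugates are unitary, so the domain has an automorphism which sends $u_{3}$ to $u_{3}z$ and fixes $u_{1}$, $u_{2}$ and $z$. The composition of the two maps sends $u_{3}$ to $t\ov{u}_{2}s$, and its restriction to $\O((U_{N}^{+})^{\ast 3})$ is the required morphism.
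\end{proof}

\begin{thebibliography}{10}

\bibitem{banica1996theorie}
T.~Banica, \emph{Th\'eorie des repr\'esentations du groupe quantique compact libre $O(n)$}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{322} (1996), 241--244.

\bibitem{banica1997groupe}
T.~Banica, \emph{Le groupe quantique compact libre $U(n)$}, Comm. Math. Phys. \textbf{190} (1997), no.~1, 143--172.

\bibitem{fima2016free}
P.~Fima and L.~Pittau, \emph{The free wreath product of a compact quantum group by a quantum automorphism group}, J. Funct. Anal. \textbf{271} (2016), no.~7, 1996--2043.

\bibitem{freslon2024discrete}
A.~Freslon and M.~Weber, \emph{Discrete quantum subgroups of free unitary quantum groups}, arXiv:2403.01526 (2024).

\bibitem{hoshino2024note}
M.~Hoshino and K.~Kitamura, \emph{A note on quantum subgroups of free quantum groups}, C. R. Math. Acad. Sci. Paris \textbf{362} (2024), 1327--1330.

\bibitem{lemeux2016free}
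F.~Lemeux and P.~Tarrago, \emph{Free wreath product quantum groups: the monoidal category, approximation properties and free probability}, J. Funct. Anal. \textbf{270} (2016), 3828--3883.

\bibitem{margolis1993free}
S.W.~Margolis and J.C.~Meakin, \emph{Free inverse monoids and graph immersions}, Internat. J. Algebra Comput. \textbf{3} (1993), 79--99.

\bibitem{neshveyev2014compact}
S.~Neshveyev and L.~Tuset, \emph{Compact quantum groups and their representation categories}, Cours Sp\'ecialis\'es, vol.~20, Soci\'et\'e Math\'ematique de France, 2013.

\bibitem{stallings1983topology}
J.R.~Stallings, \emph{Topology of finite graphs}, Invent. Math. \textbf{71} (1983), 551--565.

\bibitem{vergnioux2004k}
R.~Vergnioux, \emph{K-amenability for amalgamated free products of amenable discrete quantum groups}, J. Funct. Anal. \textbf{212} (2004), no.~1, 206--221.

\bibitem{wang1995free}
S.~Wang, \emph{Free products of compact quantum groups}, Comm. Math. Phys. \textbf{167} (1995), no.~3, 671--692.

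\end{thebibliography}

\end{document}
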